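\documentclass[11pt]{article}
\usepackage[textwidth=480pt,textheight=650pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{A comparison principle for the near-critical two-point function\\
of weakly self-avoiding walk in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Slade's theorem that, for $d>4$, the
two-point function of weakly self-avoiding walk on $\Z^d$ is at most a multiple
of $|x|^{-(d-2)}e^{-c\,m(z)|x|}$ throughout the subcritical phase, and that the
mass $m(z)$ is asymptotic to a multiple of $(z_c-z)^{1/2}$. Because the two-point
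function is nonnegative, the lace expansion equation obeys a comparison principle,
and the bound follows from a single explicit supersolution. The proof uses no
Fourier analysis and no random walk estimates, and it does not assume the
critical decay.
\end{abstract}

\section{Introduction and main result}

\subsection{Introduction}

Scaling theory predicts that a slightly subcritical two-point function follows
its critical power law out to the correlation length, and is exponentially small
beyond it. For weakly self-avoiding walk in dimensions $d>4$, Slade \cite{Slad23}
proved an upper bound of this form, found the asymptotic behaviour of the
correlation length, and deduced that the two-point function on a torus has a
plateau. Our purpose is to give an elementary proof of the main theorem of
\cite{Slad23}, starting from the definition of the model.

The lace expansion shows that the two-point function $G$ solves an equation
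$G*F=\delta$, where $F$ is a perturbation of a massive lattice Laplacian. The
perturbation is given by an alternating series, so $F$ does not come with the
sign structure that underlies the usual maximum principle. Earlier analyses of
the equation therefore estimate the inverse of $F$ by Fourier or Banach algebra
methods. However, that inverse is a sum of weights of walks, so we know in advance
that it is nonnegative. Consequently, for any bounded function $h$,
\begin{equation}\label{e:idea}
  F*h\ge 0
  \quad\Longrightarrow\quad
  h=G*(F*h)\ \ge\ (F*h)(0)\,G .
\end{equation}
It is thus enough to find one function $h$ with the desired decay for which
$F*h>0$. We write down such a function and check it with Taylor's theorem.
The same computation gives both the power law and the exponential factor.

\subsection{The model}

Let $\Omega=2d$, let $|x|$ be the Euclidean norm, and let
$\jp{x}=(1+|x|^2)^{1/2}$. We write $\delta(x)=\delta_{0,x}$ and
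$D(x)=\Omega^{-1}\mathbf 1_{|x|=1}$, and $*$ denotes convolution on $\Z^d$.
A function on $\Z^d$ is \emph{symmetric} if it is invariant under permutations and
sign changes of the coordinates.

Fix $\beta\in(0,1)$. A nearest-neighbour walk $\omega=(\omega(0),\dots,\omega(n))$
has length $|\omega|=n\ge0$ and, for $z>0$, weight
\begin{equation}
  W(\omega)=z^{|\omega|}(1-\beta)^{\#\{(s,t)\,:\,s<t,\ \omega(s)=\omega(t)\}}.
\end{equation}
The \emph{two-point function} and the \emph{susceptibility} are
\begin{equation}
  G_z(x)=\sum_{\omega:0\to x}W(\omega),\qquad \chi(z)=\sum_{x\in\Z^d}G_z(x).
\end{equation}
The coefficients $c_n$ of the power series $\chi$ satisfy $1\le c_n\le\Omega^n$ and
$c_{n+k}\le c_nc_k$. By Fekete's lemma, its radius of convergence $z_c$ lies in
$[\Omega^{-1},1]$ and $c_n\ge z_c^{-n}$. In particular, $\chi(z)\to\infty$ as
$z\uparrow z_c$. A walk from $0$ to $x$ takes at least $|x|$ steps, so
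\begin{equation}\label{e:expdecay}
  G_z(x)\le (z/z')^{|x|}\chi(z')\qquad(0<z<z'<z_c).
\end{equation}

For $z\in(0,z_c)$, the \emph{mass} $m(z)$ is defined in \cite{Slad23}, following
\cite[Section~4.1]{MS93}, as the limit of $-|x|_z^{-1}\log G_z(x)$ as
$x\to\infty$, where $|\cdot|_z$ is a norm with
$\|x\|_\infty\le|x|_z\le\|x\|_1$. Since $|x|_z\ge |x_1|$, with equality on the
first coordinate axis, this gives
\begin{equation}\label{e:mass}
  m(z)=\sup\Big\{t\ge0:\ \sum_{x\in\Z^d}G_z(x)e^{tx_1}<\infty\Big\}.
\end{equation}
We use only \eqref{e:mass}, which the reader may take as the definition. By
\eqref{e:expdecay}, and because the straight walk of $n$ steps has weight $z^n$,
\begin{equation}\label{e:mtrivial}
  0<m(z)\le\log(1/z).
\end{equation}

\subsection{Main result}

We prove the following statement, which is \cite[Theorem~1.1]{Slad23}.
The notation $f\sim g$ means that $f/g\to1$.

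\begin{theorem}\label{thm:main}
Let $d>4$. There are $c_0>0$ and $c_1\in(0,1)$, depending only on $d$, such that
for all sufficiently small $\beta$,
\begin{equation}\label{e:main}
  G_z(x)\le \frac{c_0}{1\vee|x|^{d-2}}\,e^{-c_1m(z)|x|}
  \qquad(z\in(0,z_c),\ x\in\Z^d).
\end{equation}
Moreover, there is a constant $c=\Omega^{1/2}+O(\beta)$ such that
\begin{equation}\label{e:masy}
  m(z)\sim c\,(1-z/z_c)^{1/2}\qquad(z\uparrow z_c).
\end{equation}
\end{theorem}

The proof is organised around the functions
\begin{equation}
  g_\mu(x)=\jp{x}^{-(d-2)}e^{-\mu|x|}\qquad(\mu\ge0),
\end{equation}
and proceeds as follows.
\begin{enumerate}
\item
In Section~\ref{sec:comp}, we use \eqref{e:idea} to show that a nonnegative
solution of $G=\delta+J*G$ is at most a multiple of $g_\nu$, when $\nu$ is small
and $J$ and $G$ decay at exponential rate $2\nu$ in a suitable sense.
\item
In Section~\ref{sec:lace}, we derive the lace expansion and show that if $G_z$ is
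at most a multiple of $g_\mu$, then the kernel $J$ decays like $g_\mu^3$.
\item
Together, these steps improve both the constant and the rate in an assumed bound
on $G_z$. In Section~\ref{sec:boot}, repeating the improvement gives
\eqref{e:main}, with $c_1=\frac12$ when $z$ is close to $z_c$.
\item
The kernel then decays at rate $\frac32m(z)$, which exceeds the mass. This yields
\eqref{e:masy} in Section~\ref{sec:mass}, with no further bootstrap.
\end{enumerate}
Apart from calculus and Fekete's lemma, the only result we quote is Pringsheim's
theorem on power series.

\subsection{Earlier work on the decay of the two-point function}

The following results are the closest to ours. None of them is assumed below.
\begin{enumerate}
\item
The critical bound $G_{z_c}(x)=O(|x|^{-(d-2)})$ has short lace expansion proofs by
Bolthausen, van der Hofstad and Kozma \cite{BHK18} and by Slade \cite{Slad22}.
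The first inverts $F$ in a Banach algebra, using an Edgeworth expansion of the
lattice Green function. The second uses Fourier analysis.
\item
The proof of Theorem~\ref{thm:main} in \cite{Slad23} takes the critical bound as
input. It obtains \eqref{e:masy} from a bootstrap for an exponentially tilted
bubble diagram, as in \cite{Hara90,HS92}. It then obtains \eqref{e:main} by
subtracting a matched random walk Green function, which is controlled by a heat
kernel bound, and estimating $d-2$ derivatives of the tilted Fourier transform of
the remainder. Liu \cite{Liu23} generalised this argument using weak derivatives,
and applied it to strictly self-avoiding walk.
\item
Duminil-Copin and Panis \cite{DP24} proved \eqref{e:main}, with matching lower
bounds, without the lace expansion. They use a bootstrap for half-space two-point
functions, a reversed Simon--Lieb inequality and a regularity estimate, and they
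determine the mass up to constant factors. The more general method of
Duminil-Copin, Markar, Panis and Slade \cite{DMPS26} gives the power
$d-2-\varepsilon$ in place of $d-2$.
\item
For strictly self-avoiding walk, Liu and Slade \cite{LS26} obtained the precise
crossover from critical to Ornstein--Zernike decay, by extending Hara's Gaussian
lemma to noncentred kernels. This is much more information than our method provides.
\end{enumerate}

Several of our ingredients are borrowed. The lace expansion is due to Brydges and
Spencer \cite{BS85}, and we derive it in its inclusion--exclusion form (see
\cite[Chapter~5]{MS93}, and \cite{BHH21} in continuous time). The pointwise
diagrammatic estimate follows \cite{HHS03,BHK18}. From \cite{BHK18} we also take
the exponent $d+4$ in \eqref{e:Jdecay} and the way of splitting the Taylor
remainder. The bootstrap in $z$ goes back to \cite{Slad87}, and the equation
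\eqref{e:root} for the mass is used in \cite{HS92,Slad23}. Supersolutions are a
classical tool for elliptic equations, and so is the remark that a nonnegative
inverse gives a comparison principle \cite{Coll52}. To our knowledge, what is new
is their use for the lace expansion equation, together with the iteration in
item~3 of the outline above.

\section{Massive decay by comparison}\label{sec:comp}

This section does not involve the self-avoiding walk, and requires only $d>2$.
Let $\nu\in[0,1]$, and let $J:\Z^d\to\R$ be a symmetric function, of arbitrary
sign, with
\begin{equation}\label{e:Jdecay}
  |J(y)|\le A\jp{y}^{-(d+4)}e^{-2\nu|y|}.
\end{equation}
Throughout the section, $C$ and $O(\cdot)$ involve constants that depend only on
$d$ and $A$. We set
\begin{equation}\label{e:defs}
  F=\delta-J,\qquad \sigma^2=\sum_y y_1^2J(y),\qquad \Phi(t)=\sum_yF(y)e^{ty_1}.
\end{equation}
By symmetry and \eqref{e:Jdecay},
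\begin{equation}\label{e:moments}
  \sum_yy_iJ(y)=0,\qquad \sum_yy_iy_jJ(y)=\sigma^2\delta_{ij},\qquad
  \sum_y|y|^3e^{2\nu|y|}|J(y)|\le C.
\end{equation}
Since $|e^s-1-s-\frac12s^2|\le|s|^3e^{|s|}$, it follows that
\begin{equation}\label{e:Phi}
  \Phi(t)=\Phi(0)-\tfrac12\sigma^2t^2+O(t^3)\qquad(0\le t\le2\nu).
\end{equation}

\subsection{The comparison estimate}

\begin{prop}\label{prop:comp}
Let $d>2$ and $a,A>0$. There are $K>0$ and $\nu_0\in(0,1]$, depending only on
$d,a,A$, with the following property. Suppose that $\nu\in[0,\nu_0]$, that $J$ is
symmetric and obeys \eqref{e:Jdecay}, and that $\sigma^2\ge a$. If
$G:\Z^d\to[0,\infty)$ is symmetric and
\begin{equation}
  G=\delta+J*G,\qquad \sum_xG(x)e^{2\nu x_1}<\infty,
\end{equation}
then $G\le Kg_\nu$.
\end{prop}

The supersolution depends on a parameter $R\ge1$. For $x\in\R^d$, let
\begin{equation}\label{e:h}
  h(x)=\frac{e^{-\phi(x)}}{(R+\rho(x))^{d-2}},\qquad
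  \rho(x)=\sqrt{R^2+|x|^2},\qquad \phi(x)=\sqrt{4d^2+\nu^2|x|^2}.
\end{equation}
Note that $h\le g_\nu$. The shift by $R$ in the denominator makes the power law
strictly superharmonic, by a margin that will absorb the error in replacing $F$ by
a differential operator. We write $\Delta$ for the Laplacian on $\R^d$.

\begin{lemma}\label{lem:h}
For all $R\ge1$, $\nu\in[0,1]$ and symmetric $J$ obeying \eqref{e:Jdecay}, we have,
at every point of $\Z^d$,
\begin{gather}
  \Delta h\le\big(2\nu^2-\tfrac12R\rho^{-3}\big)h,\label{e:laph}\\
  \big|F*h-\Phi(0)h+\tfrac12\sigma^2\Delta h\big|\le C(\rho^{-3}+\nu^3)h.
  \label{e:taylor}
\end{gather}
In particular, the constant $C$ does not depend on $R$ or $\nu$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
By symmetry, $\sum_xG(x)\le\sum_xG(x)\cosh(2\nu x_1)<\infty$. We multiply
$G*F=\delta$ by $e^{2\nu x_1}$ and sum, and obtain
$\Phi(2\nu)\sum_xG(x)e^{2\nu x_1}=1$. Hence $\Phi(2\nu)>0$, and \eqref{e:Phi} gives
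$\Phi(0)\ge2\sigma^2\nu^2-C\nu^3$. With Lemma~\ref{lem:h} and $\sigma^2\ge a$, we
find that for some $C_1=C_1(d,A)>0$,
\begin{align}
  F*h&\ge\Big[2\sigma^2\nu^2-\tfrac12\sigma^2\big(2\nu^2-\tfrac12R\rho^{-3}\big)
      -C_1(\rho^{-3}+\nu^3)\Big]h\nonumber\\
  &\ge\Big[(a-C_1\nu)\nu^2+(\tfrac14aR-C_1)\rho^{-3}\Big]h .
\end{align}
Choose $\nu_0=\min\{1,a/C_1\}$ and $R=\max\{1,4(C_1+1)/a\}$. Then
$F*h\ge\rho^{-3}h>0$. Since $G$ and $F$ are summable and $h$ is bounded, the
convolutions in \eqref{e:idea} are associative. Using $G\ge0$, we conclude that
\begin{equation}
  g_\nu(x)\ge h(x)=\sum_yG(x-y)(F*h)(y)\ge R^{-3}h(0)\,G(x).
\end{equation}
This is the claim, with $K=R^3/h(0)=R^3(2R)^{d-2}e^{2d}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:h}}

We write $h=h_1h_2$, where $h_1=(R+\rho)^{2-d}$ and $h_2=e^{-\phi}$.

\begin{proof}[Proof of \eqref{e:laph}]
We have $|\nabla\rho|\le1$, $\Delta\rho\ge(d-1)/\rho$ and $R\le\rho$. Therefore
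\begin{equation}
  \frac{\Delta h_1}{h_1}
  \le(d-1)(d-2)\Big[\frac1{(R+\rho)^2}-\frac1{\rho(R+\rho)}\Big]
  =-\frac{(d-1)(d-2)R}{\rho(R+\rho)^2}\le-\frac{R}{2\rho^3}.
\end{equation}
The function $\phi$ is convex, with $|\nabla\phi|\le\nu$ and $\phi\ge2d$, so
\begin{equation}
  \frac{\Delta h_2}{h_2}=|\nabla\phi|^2-\Delta\phi\le\nu^2,\qquad
  \frac{2\nabla h_1\cdot\nabla h_2}{h}
  =\frac{2(d-2)\nu^2|x|^2}{\rho(R+\rho)\phi}\le\nu^2 .
\end{equation}
The sum of these three inequalities is \eqref{e:laph}.
\end{proof}

\begin{proof}[Proof of \eqref{e:taylor}]
As a function of $(R,x)$, $h_1$ is homogeneous of degree $2-d$ and is smooth near
the half-sphere $\{R\ge0,\ \rho=1\}$. Thus, for multi-indices with $|\alpha|\le3$,
we have $|\partial^\alpha h_1|\le C\rho^{2-d-|\alpha|}\le C\rho^{-|\alpha|}h_1$.
Also $|\partial^\alpha h_2|\le C\nu^{|\alpha|}h_2$, because the derivatives of
$(4d^2+|x|^2)^{1/2}$ of orders $1,2,3$ are bounded. With $\kappa=\rho^{-1}+\nu$,
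the product rule gives
\begin{equation}\label{e:ders}
  |\partial^\alpha h|\le C\kappa^{|\alpha|}h\qquad(|\alpha|\le3).
\end{equation}

Fix $x$, and let $\rho,\kappa$ stand for their values at $x$. Let
$P(y)=\sum_{k=0}^2\frac1{k!}(y\cdot\nabla)^kh(x)$ be the Taylor polynomial. By
\eqref{e:moments} and $J(-y)=J(y)$, the left-hand side of \eqref{e:taylor} is at most
\begin{equation}\label{e:rem}
  \sum_y|J(y)|\,|h(x+y)-P(y)|.
\end{equation}
It suffices to bound this by $C\kappa^3h(x)$.

Suppose first that $|y|\le\rho/2$. For $s\in[0,1]$ we have $\rho(x+sy)\ge\rho/2$,
so $\kappa(x+sy)\le2\kappa$ and $h(x+sy)\le2^{d-2}e^{\nu|y|}h(x)$. By Taylor's
theorem and \eqref{e:ders},
\begin{equation}
  |h(x+y)-P(y)|\le C|y|^3e^{\nu|y|}\kappa^3h(x).
\end{equation}
By \eqref{e:moments}, these $y$ contribute at most $C\kappa^3h(x)$ to \eqref{e:rem}.

For $|y|>\rho/2$, we treat $P(y)$ and $h(x+y)$ separately. Here
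$\kappa|y|\ge\frac12$, so \eqref{e:ders} gives $|P(y)|\le C|y|^3\kappa^3h(x)$, and
\eqref{e:moments} applies again. Finally,
$h(x+y)\le\jp{x+y}^{-(d-2)}e^{\nu|y|}h_2(x)$, so by \eqref{e:Jdecay},
\begin{equation}
  \sum_{|y|>\rho/2}|J(y)|h(x+y)
  \le\frac{Ch_2(x)}{\rho^{d+1}}\sum_y\frac1{\jp{y}^3\jp{x+y}^{d-2}}
  \le C\rho^{-3}h(x).
\end{equation}
The last sum is bounded uniformly in $x$ because its summand is at most
$\jp{y}^{-(d+1)}+\jp{x+y}^{-(d+1)}$.
\end{proof}

\section{Lace expansion}\label{sec:lace}

From now on $d>4$. We define below symmetric functions $\Pi_z^{(N)}$, $N\ge1$,
whose values are power series in $z$ with nonnegative coefficients, and we set
\begin{equation}
  \Pi_z=\sum_{N\ge1}(-1)^N\Pi_z^{(N)},\qquad J_z=z\Omega D+\Pi_z .
\end{equation}
The following proposition is of a standard type. We include its proof in full.

\begin{prop}\label{prop:lace}
Let $d>4$ and $L\ge1$. There are $\beta_L,C_L>0$, depending only on $d$ and $L$,
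such that the following holds. If $\beta\le\beta_L$, $z\in(0,z_c)$, $\mu\in[0,1]$
and $G_z\le Lg_\mu$, then $G_z=\delta+J_z*G_z$ and
\begin{gather}
  \sum_{N\ge1}\Pi_z^{(N)}(x)\le C_L\beta\jp{x}^{-(d+4)}e^{-3\mu|x|},\label{e:Pi}\\
  \sum_x\sum_{N\ge1}z\partial_z\Pi_z^{(N)}(x)\le C_L\beta.\label{e:dPi}
\end{gather}
\end{prop}

We omit the subscript $z$ in the proof, and $C$ now depends only on $d$.

\subsection{Derivation of the expansion}

For a walk $\eta$, write $\bar\eta$ for its last point, and let
\begin{equation}
  \ell_\eta(v)=\#\{0\le s<|\eta|:\eta(s)=v\},\qquad
  q_\eta(v)=(1-\beta)^{\ell_\eta(v)}.
\end{equation}
If $\omega$ starts at $\bar\eta$, then the concatenation of $\eta$ and $\omega$ has
weight $W(\eta)W(\omega)\prod_{t=1}^{|\omega|}q_\eta(\omega(t))$. The total weight
of the walks that begin with $\eta$ and end at $x$ is therefore $W(\eta)G^\eta(x)$,
where
\begin{equation}
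  G^\eta(x)=\sum_{\omega:\bar\eta\to x}W(\omega)\prod_{t=1}^{|\omega|}q_\eta(\omega(t)).
\end{equation}
We apply the identity $1-\prod_{t=1}^nq_t=\sum_{k=1}^n(1-q_k)\prod_{t=1}^{k-1}q_t$
to the product, and call $\eta'$ the walk formed by the first $k$ steps of
$\omega$. Summing over the rest of $\omega$ gives
\begin{equation}\label{e:rec}
  G(x-\bar\eta)=G^\eta(x)+\sum_{\eta'}T(\eta,\eta')G^{\eta'}(x),
\end{equation}
where $\eta'$ runs over the walks from $\bar\eta$ with at least one step, and
\begin{equation}
  T(\eta,\eta')=W(\eta')\big(1-q_\eta(\bar\eta')\big)
  \prod_{t=1}^{|\eta'|-1}q_\eta(\eta'(t))\ \ge0 .
\end{equation}
For $N\ge0$, define
\begin{align}
  \Pi^{(N)}(x)&=z\sum_{\eta_0,\dots,\eta_N}T(\eta_0,\eta_1)\cdots
     T(\eta_{N-1},\eta_N)\,\delta(x-\bar\eta_N),\\
  E_N(x)&=z\sum_{\eta_0,\dots,\eta_N}T(\eta_0,\eta_1)\cdots
     T(\eta_{N-1},\eta_N)\,G^{\eta_N}(x),
\end{align}
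where $\eta_0$ is a one-step walk from $0$. Then $\Pi^{(0)}=z\Omega D$ and
$G=\delta+E_0$, and \eqref{e:rec} gives
\begin{equation}\label{e:EN}
  E_N+E_{N+1}=\Pi^{(N)}*G.
\end{equation}
All terms are nonnegative, so $0\le E_N\le\Pi^{(N)}*G$. Once \eqref{e:Pi} is proved,
it follows that $E_N\to0$, and the alternating sum of \eqref{e:EN} over $N\ge0$
gives $G=\delta+J*G$. It remains to prove \eqref{e:Pi} and \eqref{e:dPi}.

\subsection{Diagrammatic estimates}

Cutting a walk in two can only increase its weight, so
\begin{equation}\label{e:cut}
  \sum_{\eta:u\to v}W(\eta)\,\#\{0\le s\le|\eta|:\eta(s)=w\}\le G(w-u)G(v-w).
\end{equation}
Let $N\ge1$, and suppose that $\eta_j$ goes from $u_j$ to $u_{j+1}$. Since
$1-(1-\beta)^\ell\le\beta\ell$, we have
$T(\eta_{j-1},\eta_j)\le\beta\,\ell_{\eta_{j-1}}(u_{j+1})W(\eta_j)$. For $j=1$ this
forces $u_2=0$, as $\ell_{\eta_0}=\delta$. We apply \eqref{e:cut} to each of
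$\eta_1,\dots,\eta_{N-1}$ and obtain
\begin{equation}\label{e:diagram}
  \Pi^{(N)}(x)\le z\beta^N
  \sum_{\substack{u_1,\dots,u_{N+1}\\ |u_1|=1,\ u_2=0}}
  \Big[\prod_{j=1}^{N-1}G(u_{j+2}-u_j)G(u_{j+2}-u_{j+1})\Big]
  G(u_{N+1}-u_N)\,\delta(x-u_{N+1}).
\end{equation}
These inequalities hold coefficient by coefficient in $z$.

\begin{proof}[Proof of \eqref{e:Pi}]
Let $g=g_\mu$. Since $|w|+|x-w|\ge|x|$, and one of $|w|,|x-w|$ is at least $|x|/2$,
\begin{equation}
  g(w)^2g(x-w)^2\le Cg(x)^2\big(g_0(w)^2+g_0(x-w)^2\big).
\end{equation}
For $d>4$ the function $g_0^2$ is summable, so $g^2*g^2\le Cg^2$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{e:CS}
  \sum_wg(w-u)g(w-v)g(w-x)^2\le Cg(u-x)g(v-x).
\end{equation}
In \eqref{e:diagram}, we bound each of the $2N-1$ factors $G$ by $Lg$, and use
\begin{equation}
  g(u_{N+1}-u_N)\delta(x-u_{N+1})\le g(u_N-x)g(u_{N+1}-x)^2 .
\end{equation}
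We then sum over $u_{N+1},u_N,\dots,u_3$ in turn. By \eqref{e:CS}, the sum over
$u_{j+2}$ absorbs the $j$th term of the product and replaces
$g(u_{j+1}-x)g(u_{j+2}-x)^2$ by $Cg(u_j-x)g(u_{j+1}-x)^2$. At the end we are left
with $g(u_1-x)g(x)^2\le Cg(x)^3$, where we used $|u_1|=1$ and $\mu\le1$. As $z\le1$,
this proves that $\Pi^{(N)}\le(CL^2\beta)^Ng^3$. We sum over $N$ for small $\beta$,
and note that $3(d-2)\ge d+4$.
\end{proof}

\begin{proof}[Proof of \eqref{e:dPi}]
Let $B=L^2\sum_xg_0(x)^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:bubble}
  \sum_yG(y+u)G(y+v)\le B\qquad(u,v\in\Z^d).
\end{equation}
Summation of \eqref{e:cut} over $w$ shows that $\partial_z(zG)\le G*G\le B$. Thus,
when we apply $z\partial_z$ to \eqref{e:diagram}, the result is at most a sum of
$2N-1$ terms, in each of which one factor $G$ is replaced by $B$.

Now sum over $x$. In the variables $y_j=u_{j+1}-u_j$, there are $\Omega$ choices of
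$y_1$, the variables $y_2,\dots,y_N$ are free, and the factors form the chain
\begin{equation}
  G(y_1+y_2)G(y_2)\cdot G(y_2+y_3)G(y_3)\cdots G(y_{N-1}+y_N)G(y_N)\cdot G(y_N).
\end{equation}
Each free variable occurs in three consecutive factors. With one factor removed, we
sum the free variables one at a time, working outwards from the gap. At its turn,
each variable occurs in exactly two surviving factors, and by \eqref{e:bubble} it
contributes at most $B$. Therefore
$\sum_xz\partial_z\Pi^{(N)}(x)\le\Omega(2N-1)(\beta B)^N$, and the sum over $N$ is
at most $C_L\beta$ for small $\beta$.
\end{proof}

\section{Proof of the upper bound}\label{sec:boot}

Let $z_0=\Omega^{-2}$, so that $z_0<z_c$. For $z\le z_0$ we have
$\Omega z\le z^{1/2}\le\Omega^{-1}$, and by \eqref{e:mtrivial},
\begin{equation}\label{e:smallz}
  G_z(x)\le\sum_{n\ge|x|}(\Omega z)^n\le2z^{|x|/2}
  \le2\Omega^{-|x|/2}e^{-m(z)|x|/4}\le K_0\,g_{m(z)/4}(x),
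\end{equation}
where $K_0\ge1$ depends only on $d$. So we can concentrate on $z\in[z_0,z_c)$.

We now fix the constants. Let $K$ and $\nu_0$ be given by
Proposition~\ref{prop:comp} with $a=z_0$ and $A=1+2^{(d+4)/2}e^3$, and increase $K$
so that $K\ge K_0$. These depend only on $d$. Let $L=2K$, and assume from now on
that $\beta$ is so small that
\begin{equation}
  \beta\le\beta_L,\qquad C_L\beta\le1,\qquad
  C_L\beta\sum_x|x|^2\jp{x}^{-(d+4)}\le z_0 .
\end{equation}
If $z\in[z_0,z_c)$, $\mu\in[0,1]$ and $G_z\le2Kg_\mu$, then
Proposition~\ref{prop:lace} and $z\le1$ imply that
\begin{equation}\label{e:Jz}
  |J_z(y)|\le A\jp{y}^{-(d+4)}e^{-3\mu|y|},\qquad
  \sigma_z^2:=\sum_yy_1^2J_z(y)=2z+\sum_yy_1^2\Pi_z(y)\ge a .
\end{equation}

\begin{lemma}\label{lem:boot}
Let $z\in[z_0,z_c)$.
\begin{enumerate}
\item[\rm(i)]
If $G_z\le2Kg_\mu$ for some $\mu\in[0,1]$, then $G_z\le Kg_\nu$ whenever
$0\le\nu\le\min\{\frac32\mu,\nu_0\}$ and $\nu<\frac12m(z)$.
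\item[\rm(ii)]
If $G_z\le Kg_0$, then there is an $\varepsilon\in(0,1]$ such that
$z+\varepsilon<z_c$ and $G_{z+\varepsilon}\le2Kg_\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $2\nu\le3\mu$, \eqref{e:Jz} gives the hypotheses on $J_z$ in
Proposition~\ref{prop:comp}. Since $2\nu<m(z)$, Proposition~\ref{prop:lace} and
\eqref{e:mass} give the hypotheses on $G_z$.

(ii) Fix $z'\in(z,z_c)$. By \eqref{e:expdecay}, $G_{z'}$ decays exponentially. Hence
there is a finite set outside which $G_{z+\varepsilon}\le G_{z'}\le Kg_\varepsilon$
for all small $\varepsilon$. On that finite set,
$G_{z+\varepsilon}/g_\varepsilon\to G_z/g_0\le K$ as $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of \eqref{e:main}]
Let $z_*=\sup\{z\in[z_0,z_c):G_z\le2Kg_0\}$. The set contains $z_0$ by
\eqref{e:smallz}. If $z_*<z_c$, then $G_{z_*}\le2Kg_0$ by continuity. Part~(i) of
Lemma~\ref{lem:boot}, with $\mu=\nu=0$, improves this to $G_{z_*}\le Kg_0$, and then
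part~(ii) contradicts the definition of $z_*$. Thus $z_*=z_c$. By monotonicity in
$z$ and part~(i), $G_z\le Kg_0$ for every $z\in[z_0,z_c)$.

Now fix such a $z$, and let $0<\nu<\nu(z):=\min\{\nu_0,\frac12m(z)\}$. By part~(ii)
and monotonicity, $G_z\le2Kg_\mu$ for some $\mu\in(0,\nu]$. Part~(i) allows us to
replace $\mu$ by $\min\{\frac32\mu,\nu\}$, and after finitely many repetitions we
reach $G_z\le Kg_\nu$. We let $\nu\uparrow\nu(z)$ and obtain
\begin{equation}\label{e:final}
  G_z\le Kg_{\nu(z)}\qquad(z_0\le z<z_c).
\end{equation}
For these $z$, \eqref{e:mtrivial} gives $m(z)\le2\log\Omega$. Together with
\eqref{e:smallz}, this proves \eqref{e:main} with $c_0=K$ and
$c_1=\min\{\frac14,\nu_0/(2\log\Omega)\}$.
\end{proof}

\section{Asymptotic formula for the mass}\label{sec:mass}

We complete the proof of Theorem~\ref{thm:main} by proving \eqref{e:masy}.
Pringsheim's theorem \cite[Theorem~IV.6]{FS09} states that a power series with
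nonnegative coefficients and radius of convergence $r\in(0,\infty)$ cannot be
continued analytically to a neighbourhood of the point $r$.

\begin{proof}[Proof of \eqref{e:masy}]
Since $\chi(z)\to\infty$ as $z\uparrow z_c$, \eqref{e:final} forces $\nu(z)\to0$,
and hence $m(z)\to0$. So for $z$ near $z_c$ we have $\nu(z)=\frac12m$, where
$m=m(z)$, and \eqref{e:Jz} holds with $3\mu=\frac32m$. Let $\Phi_z$ be defined by
\eqref{e:defs} with $J=J_z$. It is analytic in the strip
$|\mathrm{Re}\,t|<\frac32m$, and $G_z=\delta+J_z*G_z$ gives
\begin{equation}\label{e:tilt}
  \sum_xG_z(x)e^{tx_1}=\frac1{\Phi_z(t)}\qquad(0\le t<m).
\end{equation}
The series $\sum_{x:x_1<0}G_z(x)w^{x_1}$ is analytic for $|w|>1$. By \eqref{e:mass},
the power series $\sum_{x:x_1\ge0}G_z(x)w^{x_1}$ has radius of convergence $e^m$. If
$\Phi_z(m)$ were nonzero, then \eqref{e:tilt} would continue this power series
analytically to a neighbourhood of $e^m$, contrary to Pringsheim's theorem. Therefore
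\begin{equation}\label{e:root}
  \Phi_z(m)=0 .
\end{equation}
By \eqref{e:Phi} with $t=2\nu=m$, this means that
\begin{equation}\label{e:chim}
  \frac1{\chi(z)}=\Phi_z(0)=\tfrac12\sigma_z^2m(z)^2+O(m(z)^3).
\end{equation}

It remains to find the behaviour of $\chi(z)$ and $\sigma_z^2$. By \eqref{e:final},
the bounds \eqref{e:Pi} and \eqref{e:dPi} hold with $\mu=0$ for all
$z\in[z_0,z_c)$. Write $\sum_x\Pi_z(x)=\sum_{n\ge1}\pi_nz^n$. By \eqref{e:dPi} and
monotone convergence, $\sum_nn|\pi_n|z_c^n\le C_L\beta$. Hence
\begin{equation}
  \frac1{\chi(z)}=1-z\Omega-\sum_{n\ge1}\pi_nz^n
\end{equation}
extends to a $C^1$ function on $[z_0,z_c]$. It vanishes at $z_c$, so
$z_c\Omega=1+O(\beta)$ and
\begin{equation}\label{e:chi}
  \frac1{\chi(z)}\sim b\,(1-z/z_c),\qquad
  b=z_c\Omega+\sum_{n\ge1}n\pi_nz_c^n=1+O(\beta).
\end{equation}
Each $\Pi_z^{(N)}(y)$ increases with $z$. By \eqref{e:Pi} and dominated convergence,
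$\sigma_z^2$ therefore converges as $z\uparrow z_c$, and its limit is
$\sigma_c^2=2z_c+O(\beta)=2/\Omega+O(\beta)$. Now \eqref{e:chim} and \eqref{e:chi} give
\begin{equation}
  m(z)^2\sim\frac{2b}{\sigma_c^2}\,(1-z/z_c),\qquad
  \frac{2b}{\sigma_c^2}=\Omega+O(\beta),
\end{equation}
which is \eqref{e:masy}.
\end{proof}

\end{document}
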